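\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\im}{im}

\begin{document}
\sloppy

\title{Graph-walking automata with pebbles traverse a minor-closed class
if and only if it excludes a cactus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rabin conjectured, and Rollik proved,
that no finite automaton with finitely many pebbles can traverse all graphs.
This paper determines the minor-closed classes of graphs on which traversal is possible.
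If a class excludes some cactus, then, for every bound on the degree,
one automaton with pebbles traverses all its connected members and halts,
however their edges are labelled.
On such a class, automata with pebbles decide exactly the properties decidable in logarithmic space.
If a class contains all cacti, then even a finite team of cooperating automata cannot traverse it.
Every team fails on a cactus of maximum degree~4,
and on an outerplanar graph of maximum degree~3.
\end{abstract}

\section{Introduction}

This paper gives a complete answer, for minor-closed classes of graphs,
to the question of when a finite automaton with pebbles can visit all nodes of a graph.

A graph-walking automaton moves along the edges of a graph whose nodes have no names.
It chooses its moves using its state and the labels it sees at the current node.
Such an automaton perceives little of the global structure of the graph.
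Martynova~\cite{Martynova} made use of this:
she reduced the existence of an accepted graph to a system of linear equations on the numbers of nodes,
and showed that this problem is NEXP-complete.
The classical way to give the automaton more power is to supply it with pebbles,
which it can leave at the nodes and recognize later.

Rabin conjectured that finitely many pebbles are not enough to traverse every graph.
For automata without pebbles, Budach~\cite{Budach} constructed traps in the square grid,
and a short proof for general graphs was found by Fraigniaud et al.~\cite{FIPPP}.
Rollik~\cite{Rollik} proved the conjecture in full:
every finite team of cooperating automata fails on some planar graph of degree~3.
Smaller traps were constructed by Fraigniaud et al.~\cite{FIRT}
and by Disser, Hackfeld and Klimm~\cite{DHK},
who established that $\Theta(\log\log n)$ pebbles are necessary and sufficient for $n$-node graphs.
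Cook and Rackoff~\cite{CookRackoff} obtained traps for automata whose pebbles can jump to one another.

On the other hand, some classes of graphs can be traversed with a fixed number of pebbles.
Trees are traversed by following the wall.
Blum and Kozen~\cite{BlumKozen} traversed all connected subgraphs of the square grid with two pebbles,
and Hoffmann~\cite{Hoffmann} showed that one is not enough.
The algorithm for the grid relies on the edges being labelled with compass directions.
If the labelling is arbitrary, then only the shape of the graph can help,
and these results leave the whole range between trees and planar graphs undecided.

It is proved here that the boundary is given by the \emph{cacti},
the connected graphs in which every edge lies on at most one cycle.
A minor-closed class can be traversed, for every bound on the degree,
if and only if some cactus does not belong to it.
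In one direction, this strengthens Rollik's theorem from planar graphs to cacti.
In the other direction, it provides traversal algorithms for graphs of bounded pathwidth,
for graphs without $k$ disjoint cycles, and for every other class with an excluded cactus.
It also follows that on these classes, and on no other minor-closed classes,
automata with pebbles have the full power of logarithmic space.

The definitions and the precise statement are given in Section~\ref{s:def}.

The traps are constructed in Section~\ref{s:trap}.
The passage from one automaton to a team follows Rollik's method of nested barriers~\cite{Rollik,DHK}.
The new ingredient is a barrier for one automaton that consists of a path with cacti hanging from it.
Substituting such barriers for edges preserves the property of being a cactus.

Section~\ref{s:tools} develops subroutines for automata with pebbles.
In particular, it is shown that an automaton may be allowed to take its pebbles back from a distance.
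In Section~\ref{s:operations}, traversability is proved to be preserved
by two ways of assembling graphs from pieces:
along a line, with few edges across each cut, and along the tree of blocks.
In Section~\ref{s:upper}, every graph of bounded degree without a given cactus minor
is shown to be assembled by a bounded number of such operations, and this completes the proof.

Apart from textbook facts, two known results are used without proof:
Reingold's theorem~\cite{Reingold} that undirected connectivity is decidable in logarithmic space,
and a theorem on 2-connected graphs of large pathwidth~\cite{HJMW,DangThomas},
stated below as Theorem~\ref{t:HJMW}.

\section{Automata with pebbles and teams of automata}\label{s:def}

Labelled graphs are defined as by Kunc and Okhotin~\cite{KuncOkhotin} and by Martynova~\cite{Martynova}.

\begin{definition}
A \emph{signature} consists of a finite set $D$ of directions with an involution $d\mapsto -d$,
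a finite set $\Sigma$ of labels, and a set $D_a\subseteq D$ for each $a\in\Sigma$.
A \emph{graph} over this signature is a finite set of nodes $V$,
with a labelling $\lambda\colon V\to\Sigma$ and a partial operation $+\colon V\times D\to V$.
The node $v+d$ is defined exactly for $d\in D_{\lambda(v)}$, and then $(v+d)+(-d)=v$.
\end{definition}

In the cited papers, the initial node has a special label.
This makes no difference here: the algorithms below work from any node,
and the proof that a trap works does not depend on the label of the initial node.
Graphs of bounded degree with port numbers fit this definition,
with pairs of port numbers as directions.

The \emph{underlying graph} is the simple graph
in which distinct nodes $u$ and $v$ are adjacent if $u+d=v$ for some $d$.
Its maximum degree is at most $|D|$.
All graph-theoretic terms refer to the underlying graph,
and a labelled graph is said to belong to a class if its underlying graph does.
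A \emph{block} is a maximal 2-connected subgraph or a bridge.
A \emph{cactus} is a connected graph in which every block is a cycle or an edge.
A graph $H$ is a \emph{minor} of $G$
if there are disjoint connected \emph{branch sets} in $G$, one for each node of $H$,
such that the branch sets of adjacent nodes are joined by an edge.

\begin{definition}
A \emph{pebble automaton} has finitely many states and finitely many distinct pebbles.
It begins in its initial state, carrying all pebbles.
At each step, it sees the label of the current node and the pebbles lying there.
Depending on these and on its state, it deterministically either halts,
or changes its state and performs one action:
it moves in some direction, drops a pebble, or picks up a pebble from the current node.
\end{definition}

Pebbles may be dropped and picked up in any order.

\begin{definition}
A \emph{team} consists of finitely many \emph{agents} with a common finite set of states.
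They begin at the same node, each in its own initial state, and work synchronously.
At each step, every agent changes its state and either stays or moves in some direction.
Its choice is a function of its state, the label of its node,
and the multiset of states of the other agents at this node.
\end{definition}

The agents can keep their identities in their states, and so can follow different programs.
An automaton with $k$ pebbles is simulated by a team of $k+1$ agents.
An automaton or a team \emph{traverses} a connected graph
if, wherever it is started, every node is eventually visited.

Let $S_4$ be the signature with directions $0,1,2,3,4$, each opposite to itself,
and with six labels, identified with their sets of directions:
the \emph{centre} $\{1,2,3,4\}$,
the \emph{connectors} $\{0,i\}$ for $i=1,2,3,4$,
and the \emph{leaf} $\{0\}$.

\begin{theorem}\label{t:main}
For a minor-closed class $\cC$ of finite graphs, the following conditions are equivalent.
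\begin{enumerate}
\item Some cactus does not belong to $\cC$.
\item For every signature, there is a pebble automaton
that traverses all connected graphs over this signature that belong to $\cC$,
and halts at its initial node, carrying all its pebbles.
\item Some team traverses all connected graphs over $S_4$ that belong to $\cC$.
\end{enumerate}
\end{theorem}

The second condition clearly implies the third.
The third implies the first by Theorem~\ref{t:trap},
and the first implies the second by Theorem~\ref{t:upper}.

\section{No team traverses all cacti}\label{s:trap}

This section proves the negative part of the main theorem.

\begin{theorem}\label{t:trap}
For every team over $S_4$, there is a cactus over $S_4$ with two leaves,
such that the team started at the first leaf never visits the second one.
\end{theorem}

The trap is built of the following parts.
A \emph{junction} is a centre together with its four connectors.
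It has four free edge ends in the direction $0$,
which are numbered $1,2,3,4$ after the connectors.
A leaf has one free end.
A \emph{network} is obtained from junctions and leaves by joining some free ends in pairs,
called \emph{links}; two ends of the same junction are never linked.
The ends that remain free are the \emph{terminals}.

A \emph{corridor} is a network with two terminals, left and right, which is a cactus,
and in which the path between the terminals consists of bridges.
The concatenation $uv$ of two corridors and the reversal $\overline{u}$ of a corridor are corridors.
So is a junction with two of its ends taken as terminals,
if the other two ends either carry leaves or are joined through a corridor.
Replacing a link of a corridor by a corridor again gives a corridor:
a cycle either lies within the inserted part or passes through it along its path of bridges.
A corridor is \emph{symmetric} if it is isomorphic to its reversal.

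A single automaton on a network is described by what it does between links.
A \emph{walker} is a finite set of states $Q$ with two partial functions,
$X\colon \{1,2,3,4\}\times Q\to\{1,2,3,4\}\times Q$ and $\Lambda\colon Q\to Q$.
If it enters a junction by the end $j$ in the state $q$, and $X(j,q)=(i,q')$,
then it comes out by the end $i$ in the state $q'$.
If it enters a leaf in the state $q$, it comes back in the state $\Lambda(q)$.
An undefined value means that it never comes out.
A run on a network ends when the walker comes out by a terminal.
The walker \emph{crosses} a corridor if it enters by the left terminal and comes out by the right one.

\begin{lemma}\label{l:walker}
For every walker, there is a symmetric corridor that it does not cross from any state.
\end{lemma}

\begin{proof}
For a corridor $w$, let $f_w(q)$ be the state in which the walker completes crossing $w$
after entering it in the state $q$; this is a partial function.
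The \emph{rank} of $w$ is $|\im f_w|$.
The proof begins with the usual choice of an element of minimum rank.

Consider a run that crosses $uwv$, where $u$ or $v$ may be absent,
and take the last time it enters $w$ from the left.
After that, it crosses $w$, comes out in some state $q\in\im f_w$, and never leaves $wv$ to the left.
The rest of the run is determined by $q$.
Hence, the rank of $uwv$ is at most the rank of $w$.
Let $u$ be a corridor of minimum rank.
Then the symmetric corridor $E=u\overline{u}$ has the same rank.
Suppose, for a contradiction, that the set $T=\im f_E$ is non-empty.

\textbf{Step 1} is to obtain a walker that is never turned back.
For a corridor $w$ and $q\in T$,
start the walker in $EwE$ just after the first copy of $E$, moving to the right in the state $q$.
If it comes out by the right terminal, let $h_w(q)$ be its last state.
By the above argument, $\im f_{EwE}\subseteq h_w(T)\subseteq T$.
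Since the rank of $EwE$ is at least $|T|$, the function $h_w$ is a permutation of $T$.

Define a new walker with the set of states $T$.
Attach a copy of $E$ to each end of a junction,
and start the old walker between the $j$-th copy and the junction,
moving towards the junction in a state $q\in T$.
If it comes out by the outer end of the $i$-th copy in a state $q'$, set $X'(j,q)=(i,q')$.
Here $q'\in T$, because $E$ is symmetric.
Define $\Lambda'$ in the same way, using a leaf with a copy of $E$ attached.
The new walker on a corridor $w$ simulates the old one on $Ew'E$,
where $w'$ is $w$ with every link replaced by $E$.
Therefore, it crosses every corridor $w$ from every state,
and acts on its states by a permutation $g_w=h_{w'}$.
These permutations are closed under composition, and so form a group.

\textbf{Step 2} is to show that there is no such walker.
For all $j$ and $q$, the value $X'(j,q)=(i,q')$ is defined and $i\neq j$:
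otherwise, a corridor made of one junction and two leaves, with the left terminal $j$, would not be crossed.
Taking $j$ and $i$ as the terminals shows that $q$ and $q'$ are in the same orbit of the group.
Fix an orbit $O$, and write $j\to i$ if $X'(j,q)=(i,q')$ for some $q\in O$.
It is claimed that
\begin{equation}\label{e:back}
k\to i \ \text{ and } \ i\to j \quad\text{imply}\quad j=k.
\end{equation}
Otherwise, $i,j,k$ are distinct.
Let $X'(i,q)=(j,q')$ and $X'(k,p)=(i,p')$, with $q,p\in O$.
As $q'\in O$, there is a corridor $w$ with $g_w(q')=p$.
Join the end $j$ to the end $k$ through $w$,
and take $i$ as the left terminal and the fourth end as the right one.
Entering in the state $q$, the walker passes through $w$,
re-enters the junction by the end $k$ in the state $p$, and comes out by the left terminal.
This is impossible, and \eqref{e:back} is proved.

Now take $q\in O$, let $X'(1,q)=(i,q')$, and attach a leaf to the end $i$.
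Every corridor with this junction, this leaf and the left terminal $1$ is crossed from $q$.
So $p=\Lambda'(q')$ is defined, and $X'(i,p)=(l,p')$ with $l\neq 1$, $l \neq i$.
Take $l$ as the right terminal, and attach a leaf to the remaining end.
This corridor maps $q$ to $p'$.
Hence $p'\in O$, and then also $p\in O$.
Thus $1\to i$ and $i\to l$, and \eqref{e:back} gives $l=1$, a contradiction.
\end{proof}

Fix a team of $k$ agents.
Its transition function may be assumed to be defined on all multisets of fewer than $k$ states.
For $r\leqslant k$, a symmetric corridor $B$ is called an \emph{$r$-barrier} if the following holds.
Let $B$ be initially empty, and let agents enter it by the left terminal at any times and in any states,
provided that there are never more than $r$ agents inside.
Then no agent ever comes out by the right terminal.
Every symmetric corridor is a $0$-barrier.

\begin{lemma}\label{l:barrier}
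If $r<k$ and there is an $r$-barrier, then there is an $(r+1)$-barrier.
\end{lemma}

\begin{proof}
Let $B$ be an $r$-barrier.
For a network $w$, let $w\langle B\rangle$ be obtained
by replacing every link with $BBB$, and by attaching $BBB$ to every terminal.
These copies of $B$ are called \emph{cells}.
Two cells are \emph{adjacent} if they are attached to each other or to the same junction.
If $c'$ is adjacent to $c$, then exactly one end of $c'$ faces $c$.

Assume that there are never more than $r+1$ agents in the network.
A \emph{gathering} is a moment when $r+1$ agents are in the same cell.
Consider a gathering in a cell $c$; all other cells are then empty.
It is claimed that, until there is a gathering in another cell,
no agent passes through any cell other than $c$.
Indeed, let $c'\neq c$ be the first cell passed through.
Then $c'$ is adjacent to $c$, it has been entered only by the end facing $c$,
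and it has never contained more than $r$ agents.
This contradicts the choice of $B$.
So the next gathering in another cell, if there is one, takes place in an adjacent cell.
Furthermore, unless $c$ is the outermost cell at a terminal,
no agent leaves or enters the network in the meantime.
Then the run up to that gathering is determined by the configuration in $c$
and by what is attached to the two ends of $c$.

Define a walker whose states are the configurations of $r+1$ agents in $B$.
Attach $BBB$ to each end of a junction, so that each arm has an inner, a middle and an outer cell.
Place a configuration $\gamma$ in the inner cell of the $j$-th arm,
identifying this cell with $B$ so that its right terminal faces the junction.
Run the team until the first gathering in an outer cell.
If it occurs in the $i$-th arm, set $X(j,\gamma)=(i,\gamma')$,
where $\gamma'$ is the configuration in that cell, read with the right terminal facing away from the junction.
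Define $\Lambda$ likewise for a leaf with one arm.
In $w\langle B\rangle$, the outer cell of an arm
is the inner cell for the junction or the leaf at the other end of the link.
So the run of this walker on $w$ follows the gatherings in $w\langle B\rangle$.

By Lemma~\ref{l:walker}, let $w$ be a symmetric corridor that this walker does not cross.
Then $w\langle B\rangle$ is a symmetric corridor, and it is claimed to be an $(r+1)$-barrier.
Let $c_1,c_2,c_3$ be the cells at its left terminal, with $c_1$ outermost,
and let $c_*$ be the outermost cell at its right terminal.
Suppose that some agent comes out on the right.
Since $B$ is an $r$-barrier, there has been a gathering in $c_*$,
and the very first gathering was in $c_1$.
Take the last gathering in $c_1$ before the first one in $c_*$.
The subsequent gatherings move from cell to adjacent cell, and so reach $c_3$, in some configuration $\gamma$.
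From there they reach $c_*$ without returning to $c_1$.
This means that the walker crosses $w$ from the state $\gamma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:trap}]
By Lemma~\ref{l:barrier}, there is a $k$-barrier.
Attach leaves to both its terminals, and start the team at the left one.
\end{proof}

Rollik's traps have degree~3, and this can be combined with outerplanarity.

\begin{corollary}\label{c:outerplanar}
Over a suitable signature, no team traverses all connected outerplanar graphs of maximum degree~3.
\end{corollary}

\begin{proof}
Split each centre into two nodes, one keeping the directions $1,2$ and the other $3,4$,
and join them by an edge with a new direction.
A team on split graphs is simulated by a team over $S_4$,
whose agents remember at which half of a centre they are.
So it is enough to check that a split cactus is outerplanar.
Every new edge is used by at most two of the original cycles.
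Each block of the split graph is either an edge,
or is obtained from these cycles by gluing them one by one along new edges.
Each cycle is glued along an edge that has not been used for gluing before,
and therefore still lies on the outer face.
This keeps all nodes on the outer face.
\end{proof}

\section{Subroutines for automata with pebbles}\label{s:tools}

This section prepares the tools for the traversal algorithms.
An automaton may call another one, which has its own pebbles.
The pebbles of the caller are then \emph{marks}:
the called automaton can see them, as a part of the node labels, but does not move them.

A \emph{routine} is a pebble automaton that, on every graph and from every node $v$,
halts at $v$ carrying all its pebbles.
The set of nodes visited by a routine $R$ started at $v$ is denoted by $R(v)$.
The first lemma is an application of Sipser's backtracking method~\cite{Sipser},
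which was developed for graph-walking automata by Kunc and Okhotin~\cite{KuncOkhotin}.

\begin{lemma}\label{l:return}
For every pebble automaton $A$, there is a routine that visits all nodes visited by $A$,
and reports in its last state whether $A$ halts, and in which state.
\end{lemma}

\begin{proof}
Consider all configurations of $A$ on the given graph,
with an arc from every non-halting configuration to the next one.
An arc entering a configuration is determined by the previous state and by the action performed.
Its existence is checked by undoing the action, looking at the node, and redoing the action.
So an automaton that holds a configuration of $A$
can list the arc ends at this configuration in a fixed cyclic order,
and can pass along any of these arcs, forwards or backwards.

If $A$ halts at once, there is nothing to do.
Otherwise, the routine leaves an extra pebble at the initial node
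and passes along the arc that leaves the initial configuration.
Afterwards, it always departs by the arc end that follows the one by which it has arrived.
This rule is a permutation of arc ends, so the routine comes back to the first of them.
It recognizes this moment using the extra pebble, picks it up and halts.

The connected component of the initial configuration is either a tree with one halting configuration,
or has exactly one cycle and no halting configurations.
In both cases, the cyclic orders embed it in the plane, and the routine walks around a face.
In the first case, it passes through the whole tree and records the halting state.
In the second case, the boundary of the face contains the cycle
and the path from the initial configuration to the cycle.
These are all the configurations in the computation of $A$.
\end{proof}

The main difficulty in moving a group of pebbles over a long distance is collecting those left behind,
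because the way back may depend on them.
Say that an automaton \emph{recalls} a pebble if it takes this pebble back from wherever it lies.
For nested pebbles on trees, this operation was shown to be redundant by Boja\'nczyk et al.~\cite{BSSS}.
With additional pebbles, which need not be nested, it is redundant on all graphs.

\begin{lemma}\label{l:recall}
For every automaton $A$ that can recall its pebbles, there is an ordinary pebble automaton
that visits all nodes visited by $A$, halts if and only if $A$ does,
and then reports the last state of $A$.
\end{lemma}

\begin{proof}
The proof is by induction on the number $k$ of pebbles, for all signatures at once.
The case $k=0$ is trivial.

The new automaton simulates $A$ step by step.
Whenever $A$ is about to move from a node $x$,
it asks the following question for each pebble $p$ lying at $x$:
will $A$ recall $p$ before it is at $x$ again?
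If so, it picks up $p$ at once, and remembers that $p$ is \emph{withdrawn}.
A withdrawn pebble is not seen by $A$ until it is recalled, so its absence does not affect the simulation.
When $A$ recalls a pebble, this pebble is carried, is withdrawn, or lies at the current node.
Indeed, if it were left at another node, the answer at the last departure from that node would have been positive.

To answer the question, consider an automaton $A_p$ that starts at $x$
and continues the computation of $A$, using fresh copies of the $k-1$ pebbles other than $p$.
All pebbles that lie on the graph are marks for $A_p$.
For a pebble $q\neq p$ that lies on the graph,
it reads the mark until $A$ picks up or recalls $q$;
from then on, it ignores the mark and uses the copy.
For carried and withdrawn pebbles, only the copies are used.
It halts with the answer ``yes'' when $A$ recalls $p$,
and with the answer ``no'' when $A$ halts or arrives at the mark $p$.
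If it runs forever, the answer is also negative.
Since $A_p$ has only $k-1$ pebbles,
the induction hypothesis and Lemma~\ref{l:return} turn it into a routine that reports the answer.
Only finitely many such routines are needed, one for each $p$ and each state of the simulation.
\end{proof}

From now on, automata are allowed to recall pebbles.
By the last two lemmas, any such automaton can be replaced by a routine that visits at least the same nodes.

Let an automaton be at a node $v$, and let $u\in R(v)$ be a marked node.
The automaton can \emph{visit} $u$: it runs $R$ until it sees the mark,
does some work that ends at $u$, and lets $R$ finish.
It can also \emph{move} to $u$ for good, by recalling the pebbles of $R$ instead of letting it finish.
Denote by $R^{t+1}$ the routine that runs $R$ and calls $R^t$ at every visited node, with $R^1=R$.

Let $R$ be a routine that ignores all marks.
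Order the set $R(v)$ by the time of the last visit, and denote this order by $<_v$.
The \emph{view} from $v$ is the subgraph induced by $R(v)$,
with this order, and with its labels, directions and marks.
The labels show which nodes have edges that leave the view.
The next lemma uses pebbles on a traversed set as counters, as do Disser et al.~\cite{DHK}.

\begin{lemma}\label{l:view}
An automaton at a node $v$ can enumerate all tuples of a fixed length over $R(v)$,
marking them with pebbles.
It can also evaluate any function of the view from $v$ that is computable in logarithmic space,
and whose value consists of a bounded number of bits and nodes.
It ends at $v$, with the resulting nodes marked.
\end{lemma}

\begin{proof}
While running $R$, the automaton can test whether the present visit to a node is the last one.
It marks the node and, by Lemma~\ref{l:return},
examines the rest of the computation of $R$ using copies of its pebbles, as in the previous proof.
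Hence, in one run of $R$, it can put a pebble on the first node in the order $<_v$,
or advance a pebble to the next node.
This is enough for the enumeration.

A pebble is thus a counter with $|R(v)|$ values.
By running $R$, the automaton can test two counters for equality,
read the label and the marks at the node given by a counter,
and check whether the nodes given by two counters are related by a given direction.
It is well known that a fixed number of such counters
can simulate a Turing machine working in logarithmic space~\cite{Hartmanis}.
\end{proof}

In particular, by Reingold's theorem~\cite{Reingold},
the automaton can test connectivity in the view with some marked nodes and edges removed,
and can determine the blocks of the view.

For the rest of the paper, fix a set of directions $D$, and let $\Delta=|D|$.
The algorithms use only the set of directions available at a node,
so this set is taken as its label.
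Then every induced subgraph of a graph is a graph over the same signature.
A class of graphs is called \emph{traversable}
if one pebble automaton traverses all connected graphs over this signature that belong to the class.

\begin{lemma}\label{l:reach}
For every traversable class $\cL$ and every $c\geqslant 0$,
there is a routine $R$ with the following property.
Let $U$ be a connected set of nodes in a graph $G$.
Let $Z$ be a set of at most $c$ nodes,
such that all components of $G-Z$ that meet $U$ belong to $\cL$.
Then $U\subseteq R(v)$ for all $v\in U$.
\end{lemma}

\begin{proof}
Let $R_0$ be a routine that traverses the connected graphs in $\cL$; it is suitable for $c=0$.
The routine $R_{c+1}$ runs $R_0$.
For every node $z$ that is visited by $R_0$ or is adjacent to a visited node,
it puts a pebble on $z$, and runs $R_c$ on the graph $G-z$ from each neighbour of $z$.
The labels in $G-z$ are computed by looking for this pebble at the adjacent nodes.

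Let $|Z|\leqslant c+1$.
Add to $U$ all components of $G-Z$ that meet it; this preserves the assumptions.
If $v\in Z$, let $z=v$.
Otherwise, let $K\subseteq U$ be the component of $G-Z$ containing $v$.
If $K$ has no neighbours in $Z$, then $U=K$, and $R_0$ visits it all.
If it has some, then $R_0$ works on $G$ exactly as on $K$
until it comes to a node with a neighbour $z\in Z$.
This does happen, because $R_0$ traverses $K$.

In both remaining cases, $z\in Z$ is tried by $R_{c+1}$, and $z$ belongs to $U$ or is adjacent to $U$.
So every component of $U-z$ contains a neighbour of $z$.
By induction, applied to $G-z$ and $Z\setminus\{z\}$, this component is visited by $R_c$.
\end{proof}

Denote by $\cL^{+c}$ the class of graphs in which at most $c$ nodes can be deleted,
so that all remaining components belong to $\cL$.
By Lemma~\ref{l:reach}, if $\cL$ is traversable, then so is $\cL^{+c}$.
If $\cL$ is closed under subgraphs, then so is $\cL^{+c}$.

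\section{Traversing linear layouts and trees of blocks}\label{s:operations}

This section presents two algorithms that combine unboundedly many traversable pieces.
Neither of them is told where the pieces are.

Let $\cL[w]$ be the class of graphs whose nodes can be partitioned into a sequence of parts $V_1,\ldots,V_n$,
so that all components of the subgraph induced by each part belong to $\cL$,
and, for each $i<n$, at most $w$ edges join $V_1\cup\ldots\cup V_i$ to the remaining parts.
The set of these edges is called the \emph{$i$-th cut}.
If $\cL$ is closed under subgraphs, then so is $\cL[w]$.

\begin{lemma}\label{l:linear}
If a class $\cL$ is traversable and closed under subgraphs, then $\cL[w]$ is traversable for every $w$.
\end{lemma}

\begin{proof}
The proof is by induction on $w$.
The connected graphs in $\cL[0]$ belong to $\cL$.
Let $w\geqslant 1$, let $\cM=\cL[w-1]$,
and let $G\in\cL[w]$ be a connected graph with non-empty parts $V_1,\ldots,V_n$.
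Then all its cuts are non-empty.

\textbf{Step 1} is to regroup the parts into a locally connected chain.
(This is an elementary substitute for the factorization forests
that Boja\'nczyk and Pilipczuk~\cite{BojanczykPilipczuk} apply to path decompositions.)
For an interval $I$ of indices, let $G_I$ be the subgraph induced by the corresponding parts.
A cut is \emph{tied in $I$} if all its edges lie in one component of $G_I$.
If no cut is tied in $I$, then every component of $G_I$ misses an edge of each cut, and so belongs to $\cM$.

Split the indices, from left to right, into intervals $I_1,\ldots,I_m$.
Each $I_j$ with $j<m$ is the shortest interval with the given left end in which some cut $t_j$ is tied.
In the last interval, which may be empty, no cut is tied.
The cuts $t_1,\ldots,t_{m-1}$ divide the nodes into sets $U_1,\ldots,U_m$;
sets with other indices are taken to be empty.
They have the following properties.
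\begin{enumerate}
\item[(a)] Every edge lies within one set or joins two consecutive sets.
For $1\leqslant j<m$, there are between $1$ and $w$ edges from $U_j$ to $U_{j+1}$.
\item[(b)] Any two nodes of $U_j$ are joined by a path within $U_{j-1}\cup U_j\cup U_{j+1}$.
\item[(c)] Each $U_j$ induces a graph in $\cM^{+3w}$.
\end{enumerate}
Property (a) holds because the edges of $t_j$ lie in $G_{I_j}$, and so belong to no other chosen cut.
For (b), let $m>1$, and note that the edges of $t_j$ are connected to one another within $U_j\cup U_{j+1}$,
and those of $t_{j-1}$ within $U_{j-1}\cup U_j$.
Since $G$ is connected, every component of $U_j$ is incident to one of these two cuts,
and, if $1<j<m$, some component is incident to both.
For (c), the set $U_j$ is covered by the parts with indices in $I_{j-1}\cup I_j$.
Separating the last index of each of these intervals leaves at most four intervals with no tied cuts.
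It remains to delete one end of each edge in the three cuts between them.

Let $v\in U_j$.
By (a) and (b), the sets $U_{j-3},\ldots,U_{j+3}$ lie in a connected subset of $U_{j-4}\cup\ldots\cup U_{j+4}$.
By (a) and (c), one can delete $9\cdot 3w+10w$ nodes of $G$,
so that all components meeting these nine sets belong to $\cM$.
Then Lemma~\ref{l:reach} provides a routine $R$, independent of $G$, such that
\begin{equation}\label{e:near}
U_{j-3}\cup\ldots\cup U_{j+3}\subseteq R(v)\qquad\text{for all } j \text{ and } v\in U_j.
\end{equation}

\textbf{Step 2} is to sweep the chain in one direction.
Let the initial node be $v\in U_s$, and let $T_0=U_1\cup\ldots\cup U_s$.
A \emph{territory} is a set of nodes $T\supseteq T_0$,
such that every node of $T$ is joined to $T_0$ by a path within $T$,
and at most $w$ edges leave $T$.
These edges form its \emph{boundary}.
The automaton represents $T$ by pebbles at both ends of every boundary edge,
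and remembers which end is the outer one.
It stands at a node $x$, such that all these pebbles lie in $R(x)$.

To make a move, the automaton searches for a node $x'\in R^3(x)$
and a set $F$ of at most $w$ edges with ends in $R^3(x)$,
which satisfy two conditions.
\begin{itemize}
\item All ends of the edges in $F$ lie in $R(x')$.
\item The set $A$ of all nodes reachable from the outer ends of the boundary edges,
without using the boundary edges or the edges of $F$, is contained in $R^3(x)$.
\end{itemize}
The candidates are enumerated by Lemma~\ref{l:view}.
The first condition is checked by visiting $x'$ and running $R$.
The second one is checked in the view of $R^3$ from $x$:
none of the nodes reachable within the view may have an edge that leaves the view.

For any pair found, $T\cup A$ is a territory.
Its boundary consists of the edges of $F$ that have exactly one end in $A$ and are not old boundary edges.
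The automaton has visited $A$ while running $R^3$.
It marks the new boundary, moves to $x'$ and recalls the other pebbles.
If the old boundary was non-empty, then the territory has grown.
The sweep stops when the boundary is empty, or when no move is found.

It is claimed that a move exists as long as $T$ is not the whole graph.
Let $j$ be the greatest index for which $T$ meets $U_j$,
and let $F$ be the set of edges from $U_{j+1}$ to $U_{j+2}$.
Let $x'$ be an end of one of them, or $x'=x$ if there are none.
The first condition holds by \eqref{e:near}.
The set $A$ is contained in $(U_1\cup\ldots\cup U_{j+1})\setminus T$.
By (a), the territory meets every $U_i$ with $i\leqslant j$.
If such a set $U_i$ is not contained in $T$,
then, by (b), there is a boundary pebble in $U_{i-1}\cup U_i\cup U_{i+1}$.
If $j<m$, there is also a boundary pebble in $U_{j-1}\cup U_j\cup U_{j+1}$,
because either $U_j\not\subseteq T$, or an edge from $U_j$ to $U_{j+1}$ leaves $T$.
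Hence, by \eqref{e:near}, every node of $A$ and every end of an edge in $F$
lies in $R(u)$ for some pebbled node $u\in R(x)$.
This proves the claim.

Thus, the sweep started with the boundary of $T_0$ visits $U_{s+1},\ldots,U_m$.
Properties (a)--(c) are symmetric, so the same sweep,
started with the boundary of $U_s\cup\ldots\cup U_m$, visits $U_1,\ldots,U_{s-1}$.
The set $U_s$ and both boundaries lie in $R(v)$.
The automaton enumerates all sets of at most $w$ oriented edges with ends in $R(v)$.
For each of them, it runs the sweep, with its own copies of the boundary pebbles,
in the form of a routine given by Lemmas~\ref{l:return} and~\ref{l:recall}.
Whatever a wrong guess leads to, this routine returns to $v$.
So the whole graph is traversed.
\end{proof}

The second algorithm walks around the tree of blocks.
For a block $B$ of a connected graph and a node $x\in B$,
the \emph{branch of $B$ at $x$} is the component containing $x$ after the edges of $B$ are deleted.
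The branches of $B$ partition the nodes of the graph.

The walk must go through the nodes of a block in the same cyclic order every time it comes back to this block.
A block may be symmetric, and then there is no canonical order,
while the automaton has no stack to remember its choices.
The solution is to carry one bounded number,
which is converted by a bijection in every block and is restored on the way back.

\begin{lemma}\label{l:blocks}
Let $\cL$ be a traversable class, and let $c\geqslant 1$.
Consider the connected graphs in which every block $B$ has a set $Z_B$ of at most $c$ nodes,
such that $B$, together with its branches at all nodes outside $Z_B$, belongs to $\cL$.
The class of these graphs is traversable.
\end{lemma}

\begin{proof}
Let $B^+$ be the block $B$ with these branches.
It is a connected induced subgraph with at most $c\Delta$ neighbours outside it.
By Lemma~\ref{l:reach}, there is a routine $R$ with $B^+\subseteq R(x)$ for all blocks $B$ and all $x\in B$.
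In particular, the blocks of the graph that contain $x$
are exactly the blocks of the view from $x$ that contain $x$.
Each of them is specified by the least direction at $x$ that leads along one of its edges.
This gives a cyclic order on the blocks at $x$.

A node $y\in B$ is called \emph{open} for $B$ if the branch of $B$ at $y$ is not contained in $R(y)$.
This depends only on $B$ and $y$, and is decided in the view from $y$.
All open nodes are in $Z_B$.
So an automaton at any node $x\in B$ can find and mark them all, by visiting the nodes of $B$ in turn.
If $B$ has no open nodes, then $R^2(x)$ is the whole graph.
The automaton will run $R^2$ at every step, so it succeeds as soon as it meets such a block.
Assume that this never happens.

Let $N=c!$.
If $B$ has $o$ open nodes, a \emph{frame} of $B$ is a pair $(y,i)$,
where $y$ is open and $1\leqslant i\leqslant N/o$.
Every block has exactly $N$ frames.
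A frame $(y,i)$ determines a cyclic order on the nodes of $B$, the one induced by $<_y$.
Every node $x\in B$ determines a numbering of the frames of $B$ by $1,\ldots,N$:
they are sorted by $y$ in the order $<_x$, and then by $i$.

Between steps, the automaton has no pebbles on the graph,
and its position is a triple $(x,B,\varphi)$,
where $x$ is the current node, $B$ is a block containing $x$, and $1\leqslant\varphi\leqslant N$.
A step from this position is made as follows.
\begin{enumerate}
\item Find the frame of $B$ whose number with respect to $x$ is $\varphi$.
\item Find the node $x'\in B$ that follows $x$ in the cyclic order of this frame.
\item Find the number $\varphi'$ of the same frame with respect to $x'$.
\item Move to $x'$ and recall all pebbles. The new position is $(x',B',\varphi')$,
where $B'$ follows $B$ in the cyclic order of the blocks at $x'$.
\end{enumerate}
Each of these operations is done in the view from $x$, $y$ or $x'$, where $y$ is the node of the frame.
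All three views contain $B$, so these nodes can be visited from $x$.

Let the \emph{side} of $(x,B)$ be the union of the branches of $B$ at its nodes other than $x$.
It is claimed that, from the position $(x,B,\varphi)$, the automaton visits the whole side,
and then arrives at $x$ by a step in the block $B$, with the same number $\varphi$.
This is proved by induction on the size of the side.
Let the automaton arrive, by a step in $B$, at a node $x'\neq x$ with a number $\varphi'$.
It then enters the other blocks at $x'$ one after another.
Their sides are smaller, so each is visited in full, and the number $\varphi'$ is preserved.
After that, the position is $(x',B,\varphi')$, which selects the same frame of $B$ as before.
Hence, the automaton goes through all nodes of $B$ in the cyclic order of one frame.
When it arrives at $x$, it computes the number of this frame with respect to $x$, which is $\varphi$.

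The automaton starts with any block at the initial node and with $\varphi=1$.
By the claim, it visits the sides of all blocks at this node, and thus the whole graph.
\end{proof}

The same walk shows that the degree~4 in Theorem~\ref{t:trap} cannot be reduced.

\begin{corollary}\label{c:subcubic}
The class of cacti of maximum degree at most~3 is traversable.
\end{corollary}

\begin{proof}
Order the edges at each node cyclically, by their least directions;
loops and parallel edges are detected with a pebble.
The routine $R$ starts along each edge at the initial node in turn,
and always continues by the next edge in the cyclic order, until it is about to repeat its first move.
In a cactus of degree at most~3, a node of a cycle has at most one other edge, and it is a bridge.
A walk that leaves the cycle by this bridge returns by it, and then continues along the cycle.
So $R(x)$ contains all blocks at $x$.
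Now use the walk from the proof of Lemma~\ref{l:blocks}, with $N=2$.
The frames of a cycle are its two orientations,
numbered with respect to $x$ by the order of the two edges at $x$.
A bridge has two frames, with the same numbers at both ends.
\end{proof}

\section{Traversing graphs without a cactus minor}\label{s:upper}

This section proves the positive part of the main theorem.

\begin{theorem}\label{t:upper}
For every cactus $H$ and every signature, there is a routine
that traverses all connected graphs over this signature that do not have $H$ as a minor.
\end{theorem}

Let $H$ have $h$ nodes, and let $k=h+1$.
All graphs in this section have maximum degree at most $\Delta$.
The proof is by induction on the following measure of how deeply cycles are nested.

\begin{definition}
Every non-empty graph is \emph{$0$-deep}.
A graph is \emph{$(r+1)$-deep} if it contains a cycle $C$ with distinct nodes $c_1,\ldots,c_k$,
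and connected $r$-deep subgraphs $F_1,\ldots,F_k$, disjoint from $C$ and from one another,
such that each $c_i$ has a neighbour in $F_i$.
\end{definition}

A graph with an $r$-deep subgraph is $r$-deep, and an $r$-deep graph has an $r$-deep component.

\begin{lemma}\label{l:deep}
Every $h$-deep graph has $H$ as a minor.
\end{lemma}

\begin{proof}
A stronger statement is proved by induction on $r$.
Let $G$ be connected and $r$-deep, and let $H'$ be a cactus with at most $\min\{r+1,h\}$ nodes.
Then, for all $v\in G$ and $x\in H'$, the graph $G$ has $H'$ as a minor with $v$ in the branch set of $x$.

This is clear if $H'$ has one node.
Otherwise, $r\geqslant 1$; take $C$ and $F_1,\ldots,F_k$ as in the definition.
A shortest path from $v$ to their union ends either on $C$ or in one of the $F_i$.
So there is a connected set $Y$ containing $v$ that meets $C$ in one node and meets at most one $F_i$.
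At least $k-2=h-1$ of the subgraphs $F_i$ are disjoint from $Y$ and have $c_i\notin Y$; only these are used.
By induction, each of them has any cactus smaller than $H'$ as a minor,
with a neighbour of $c_i$ in a prescribed branch set.

If $x$ is a cut node, then $H'$ is a union of two smaller cacti that share only $x$.
Find them in two of the subgraphs $F_i$, and merge the two branch sets of $x$ with $C\cup Y$.
Otherwise, $x$ lies in a single block, with nodes $x=x_0,x_1,\ldots,x_{l-1}$ in their cyclic order.
Choose $l-1$ of the subgraphs $F_i$, in the order in which their nodes $c_i$ follow $Y\cap C$ along $C$.
In the $j$-th of them, find the branch of this block at $x_j$.
Cut $C$ into $l$ arcs, one containing $Y\cap C$, and each of the others containing one chosen node $c_i$.
The first arc, together with $Y$, is the branch set of $x$.
The others are added to the branch sets of $x_1,\ldots,x_{l-1}$.
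\end{proof}

The next lemma will bound the number of deep branches of a block.

\begin{lemma}\label{l:comb}
Let $Z$ be a set of at least $(\Delta+1)^{k^2}$ nodes in a 2-connected graph.
Then there are a cycle $C$ and $k$ disjoint paths from $C$ to $Z$, possibly of length zero,
each meeting $C$ only in its first node.
\end{lemma}

\begin{proof}
It is enough to find a cycle and $k$ disjoint connected sets, each meeting both the cycle and $Z$:
then a shortest path is taken in each set.

Take a rooted spanning tree.
Descend from the root, always to a child whose subtree has the most nodes of $Z$,
as long as there are any; let $P$ be the resulting path.
For $p\in P$, let $Q_p$ consist of $p$ and the subtrees of its children not on $P$.
These sets are connected and disjoint.
Call $p$ \emph{useful} if $Q_p$ meets $Z$.
Along $P$, the number of nodes of $Z$ in the current subtree decreases only at useful nodes,
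by a factor of at most $\Delta+1$.
At the last node, which is useful, it equals~1.
So there are more than $k^2$ useful nodes.

By 2-connectivity, there is a cycle $C_0$ through both ends of $P$.
Cut $P$ into subpaths, each beginning at a node of $C_0$ and containing no other node of $C_0$.
If $k$ of them contain useful nodes,
then these subpaths, together with the sets $Q_p$ of their nodes, are the desired sets for $C_0$.
Otherwise, one subpath contains more than $k$ useful nodes.
With the next edge of $P$ and an arc of $C_0$, it forms a cycle,
which meets the sets $Q_p$ of all these nodes.
\end{proof}

It remains to describe the blocks themselves.
A graph has \emph{pathwidth} at most $p$ if there is a sequence of sets of at most $p+1$ nodes, called bags,
such that every edge lies in some bag, and the bags containing any given node form a non-empty interval.
The following theorem, conjectured by Seymour, was proved independently in two papers.

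\begin{oldtheorem}[Huynh, Joret, Micek and Wood~\cite{HJMW}; Dang and Thomas~\cite{DangThomas}]\label{t:HJMW}
Let $H_1$ be a graph that becomes a forest after deleting one node, and let $H_2$ be an outerplanar graph.
Then there is a number $p$, such that every 2-connected graph of pathwidth at least $p$
has $H_1$ or $H_2$ as a minor.
\end{oldtheorem}

When the degree is bounded, the first alternative also yields every cactus.

\begin{lemma}\label{l:pathwidth}
There is a number $p=p(H,\Delta)$, such that, in a graph without $H$ as a minor,
every block has pathwidth at most $p$.
\end{lemma}

\begin{proof}
Define an \emph{$\ell$-pair} in a graph as a pair of disjoint subgraphs $(T,A)$,
where $T$ is a subdivision of the complete binary tree of height $\ell$,
and $A$ is connected and contains a neighbour of every leaf of $T$.
Let $H_1$ be the complete binary tree of height $\ell$ with an extra node adjacent to all its leaves.
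A graph with $H_1$ as a minor contains an $\ell$-pair.
Indeed, all nodes of the tree have degree at most~3 in $H_1$,
so the tree can be routed through their branch sets as a subdivision,
and $A$ is the branch set of the extra node.
Every cactus is outerplanar.
By Theorem~\ref{t:HJMW} and Lemma~\ref{l:deep}, it is therefore enough to prove the following claim:
for every $r$, there is a number $\ell_r$,
such that the nodes of every $\ell_r$-pair induce an $r$-deep graph.

Let $\ell_0=0$.
Given $\ell=\ell_r$, let $m=2^{k+1}$, $\ell'=m\Delta(\ell+1)$ and $\ell_{r+1}=k+1+\ell'$.
Consider an $\ell_{r+1}$-pair $(T,A)$; it can be assumed that $A$ is a rooted tree.
Let $T_1,\ldots,T_m$ be the subtrees of $T$ rooted at the branching nodes of depth $k+1$,
with the depth measured before the subdivision.
Assign every leaf of $T$ to one of its neighbours in $A$.

\textbf{Step 1} is to find disjoint subtrees $A_1,\ldots,A_m$ of $A$,
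such that each $A_i$ forms an $\ell$-pair with a subtree of $T_i$.
For $Y\subseteq A$, let $s_i(Y)$ be the greatest $s$
for which $T_i$ contains a subdivided complete binary tree of height $s-1$, directed away from the root,
whose leaves are leaves of $T_i$ assigned to $Y$.
If no leaves of $T_i$ are assigned to $Y$, let $s_i(Y)=0$.
Then $s_i(A)=\ell'+1$, and $s_i(Y)\leqslant\Delta$ if $Y$ is a single node.

Furthermore, $s_i(Y\cup Y')\leqslant s_i(Y)+s_i(Y')$.
This is the following standard fact:
if the leaves of a complete binary tree of height $a+b$ are coloured red and blue,
then it contains a subdivided complete binary tree of height $a$ with red leaves,
or one of height $b$ with blue leaves.
It is clear if $a=0$ or $b=0$.
Otherwise, by induction, either one of the two halves contains the blue tree,
or both contain red trees of height $a-1$, which are then joined at the root.

The subtrees $A_i$ are cut off one at a time.
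In the remaining part of $A$, choose a lowest node
whose subtree $Y$ has $s_i(Y)>\ell$ for some index $i$ that has not been served yet.
Set $A_i=Y$ and remove it.
The chosen node has at most $\Delta$ children,
so $s_j(Y)\leqslant\Delta\ell+\Delta$ for every other index $j$ not yet served.
After fewer than $m$ removals, the remaining part still has $s_j>\ell$ for each such $j$.
So all indices are served.
By induction, each $T_i\cup A_i$ induces a connected $r$-deep graph.

\textbf{Step 2} is to find the cycle.
Each $T_i$ lies in the left or in the right half of $T$, and this divides the trees $A_i$ into two groups.
Take a shortest path in $A$ between the two groups.
It joins some $A_i$ from the left group to some $A_j$ from the right group, and meets no other $A_l$.
The cycle goes from the root of $T$ down to a leaf of $T_i$ with a neighbour in $A_i$.
It continues through $A_i$, the chosen path and $A_j$ to a leaf of $T_j$, and then up to the root.
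Between the root and $T_i$, it passes $k$ branching nodes.
The subtree of $T$ that hangs off the cycle at each of them contains some $T_l$, with $l\neq i,j$.
Together with $A_l$, this subtree induces a connected $r$-deep graph.
These $k$ graphs are disjoint from one another and from the cycle, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Let $p$ be as in Lemma~\ref{l:pathwidth}, and let $w=\Delta(p+1)$.
In a block of a graph without $H$ as a minor,
list the nodes in the order of the first bags that contain them.
Any edge from an initial segment of this list to the rest
has its first end in the first bag of the last node of the segment.
So there are at most $w$ such edges.

Let $\cD_r$ be the class of graphs that do not have $H$ as a minor and are not $r$-deep.
It is closed under subgraphs.
It is proved by induction on $r$ that $\cD_r$ is traversable.
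The class $\cD_0$ contains no non-empty graphs.

Let $G\in\cD_{r+1}$ be connected, and let $B$ be a block of $G$.
Let $Z_B$ be the set of all nodes $x\in B$,
such that the branch of $B$ at $x$, with $x$ removed, has an $r$-deep component.
Then $|Z_B|<c$, where $c=(\Delta+1)^{k^2}$.
Indeed, otherwise $B$ is 2-connected,
and Lemma~\ref{l:comb} gives a cycle in $B$ with $k$ disjoint paths in $B$ leading to $Z_B$.
Remove the first node of each path, and add the $r$-deep component adjacent to its last node.
The resulting $k$ subgraphs show that $G$ is $(r+1)$-deep, a contradiction.

The branches of $B$ at all nodes outside $Z_B$ belong to $\cD_r^{+1}$, and so does a single node.
Take these branches and the single nodes of $Z_B$ as parts, in the order of the above list.
This shows that $B$, together with these branches, belongs to $\cL=\cD_r^{+1}[w]$.
The class $\cD_r^{+1}$ is traversable by Lemma~\ref{l:reach},
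and then $\cL$ is traversable by Lemma~\ref{l:linear}.
By Lemma~\ref{l:blocks}, so is $\cD_{r+1}$.

By Lemma~\ref{l:deep}, every graph without $H$ as a minor belongs to $\cD_h$.
Lemmas~\ref{l:return} and~\ref{l:recall} turn the automaton for $\cD_h$ into a routine.
It works over every signature with the set of directions $D$, reading $D_a$ instead of each label $a$.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.
It also determines what pebble automata can recognize.
A \emph{property} is a set of graphs with a distinguished initial node that is closed under isomorphism.
An automaton decides it on a class
if, on every connected graph in this class, it halts and reports whether the graph has this property.

\begin{corollary}\label{c:logspace}
A minor-closed class excludes a cactus if and only if, over every signature,
all properties decidable in logarithmic space are decided on this class by pebble automata.
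\end{corollary}

\begin{proof}
If the class excludes a cactus, then, for the routine from Theorem~\ref{t:upper},
the view from the initial node is the whole graph, and Lemma~\ref{l:view} applies.
Otherwise, extend $S_4$ with a second label for leaves.
By Theorem~\ref{t:trap}, every pebble automaton misses a leaf of some cactus over $S_4$.
Its computation does not change if this leaf receives the new label.
So it cannot decide whether the new label occurs in the graph.
\end{proof}

Conversely, every pebble automaton can be simulated in logarithmic space.
So on the classes with an excluded cactus the two models are equivalent.

\section{Conclusion}

Rabin's conjecture has been shown to hold for a minor-closed class exactly when this class contains all cacti.
On all other minor-closed classes, finitely many pebbles suffice for each bound on the degree,
and teams of automata can traverse no more classes than a single automaton with pebbles.
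Table~\ref{t:table} lists some consequences, next to the earlier results.

\begin{table}[h]
\centerline{\begin{tabular}{|l|c|l|}
\hline
Class & Traversable & Source \\
\hline
subgraphs of the grid, with a compass & yes & \cite{BlumKozen} \\
planar graphs of degree 3 & no & \cite{Rollik} \\
\hline
outerplanar graphs of degree 3 & no & Corollary~\ref{c:outerplanar} \\
cacti of degree 4 & no & Theorem~\ref{t:trap} \\
cacti of degree 3 & yes & Corollary~\ref{c:subcubic} \\
bounded pathwidth and degree & yes & Theorem~\ref{t:upper} \\
any excluded cactus, bounded degree & yes & Theorem~\ref{t:upper} \\
\hline
\end{tabular}}
\caption{Traversal by a finite automaton with finitely many pebbles.}
\label{t:table}
\end{table}

The proof gives the same criterion for each fixed bound on the degree that is at least~4.
For degree~3, Corollary~\ref{c:subcubic} shows that the boundary lies elsewhere, and it has not been determined here.
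By Corollary~\ref{c:outerplanar}, it is necessary to exclude an outerplanar graph. Is this sufficient?

No attempt has been made to minimize the number of pebbles or the size of the traps.
In particular, it is not known whether $n$-node cacti require $\Omega(\log\log n)$ pebbles,
as general graphs do~\cite{DHK}.

Finally, the barriers in Section~\ref{s:trap} rely on the agents communicating only when they meet.
They do not apply to the jumping automata of Cook and Rackoff~\cite{CookRackoff},
where all pebbles share one finite control.
Whether such an automaton can traverse all cacti of degree~4 is left open.

\begin{thebibliography}{99}

\bibitem{BlumKozen} M. Blum, D. Kozen,
``On the power of the compass (or, why mazes are easier to search than graphs)'',
\emph{FOCS 1978}, 132--142.

\bibitem{BojanczykPilipczuk} M. Boja\'nczyk, M. Pilipczuk,
``Definability equals recognizability for graphs of bounded treewidth'',
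\emph{LICS 2016}, 407--416.

\bibitem{BSSS} M. Boja\'nczyk, M. Samuelides, T. Schwentick, L. Segoufin,
``Expressive power of pebble automata'',
\emph{ICALP 2006}, LNCS 4051, 157--168.

\bibitem{Budach} L. Budach,
``Automata and labyrinths'',
\emph{Mathematische Nachrichten}, 86:1 (1978), 195--282.

\bibitem{CookRackoff} S. A. Cook, C. W. Rackoff,
``Space lower bounds for maze threadability on restricted machines'',
\emph{SIAM Journal on Computing}, 9:3 (1980), 636--652.

\bibitem{DangThomas} T. N. Dang, R. Thomas,
``Minors of two-connected graphs of large path-width'',
arXiv:1712.04549.

\bibitem{DHK} Y. Disser, J. Hackfeld, M. Klimm,
``Tight bounds for undirected graph exploration with pebbles and multiple agents'',
\emph{Journal of the ACM}, 66:6 (2019), article 40.

\bibitem{FIPPP} P. Fraigniaud, D. Ilcinkas, G. Peer, A. Pelc, D. Peleg,
``Graph exploration by a finite automaton'',
\emph{Theoretical Computer Science}, 345:2--3 (2005), 331--344.

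\bibitem{FIRT} P. Fraigniaud, D. Ilcinkas, S. Rajsbaum, S. Tixeuil,
``The reduced automata technique for graph exploration space lower bounds'',
\emph{Essays in Memory of Shimon Even}, LNCS 3895 (2006), 1--26.

\bibitem{Hartmanis} J. Hartmanis,
``On non-determinancy in simple computing devices'',
\emph{Acta Informatica}, 1 (1972), 336--344.

\bibitem{Hoffmann} F. Hoffmann,
``One pebble does not suffice to search plane labyrinths'',
\emph{FCT 1981}, LNCS 117, 433--444.

\bibitem{HJMW} T. Huynh, G. Joret, P. Micek, D. R. Wood,
``Seymour's conjecture on 2-connected graphs of large pathwidth'',
\emph{Combinatorica}, 40 (2020), 839--868; arXiv:1801.01833.

\bibitem{KuncOkhotin} M. Kunc, A. Okhotin,
``Reversibility of computations in graph-walking automata'',
\emph{Information and Computation}, 275 (2020), article 104631.

\bibitem{Martynova} O. Martynova,
``Complexity of the emptiness problem for graph-walking automata and for tilings with star subgraphs'',
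arXiv:2212.02380.

\bibitem{Reingold} O. Reingold,
``Undirected connectivity in log-space'',
\emph{Journal of the ACM}, 55:4 (2008), article 17.

\bibitem{Rollik} H. A. Rollik,
``Automaten in planaren Graphen'',
\emph{Acta Informatica}, 13:3 (1980), 287--298.

\bibitem{Sipser} M. Sipser,
``Halting space-bounded computations'',
\emph{Theoretical Computer Science}, 10:3 (1980), 335--338.

\end{thebibliography}
\end{document}
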